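\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{A short proof of the Cerf--Manzo theorem\\ on nucleation and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerf and Manzo found the exponential order of the relaxation time for a
growth model on $\Z^d$ with $d$ activation energies. We give a short
self--contained proof of their result, in infinite volume and in
exponential volume. A Poisson estimate shows that the random clocks are
evenly spread in space and time. Both bounds on the relaxation time in a
box then follow from deterministic inductions on a single trajectory.
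\end{abstract}

\section{Introduction}

A metastable ferromagnet reaches equilibrium through droplets of the stable
phase, which appear at random, grow and merge. Building on the work of
Kesten and Schonmann \cite{KS}, Dehghanpour and Schonmann analyzed this
mechanism in an irreversible lattice model \cite{DS1} and in the
two--dimensional Ising model \cite{DS2}. Cerf and Manzo treated the
irreversible model with $d$ activation energies \cite{CM2}, and then the
Ising model in dimension $d$ \cite{CM3}. In two dimensions, much sharper
estimates for the irreversible model were obtained by Bollob\'as, Griffiths,
Morris, Rolla and Smith \cite{BGMRS}. We know of no other proof of the
theorem of \cite{CM2} for general $d$.

In this model, a site with $d-j$ occupied neighbours gets occupied at a rate
close to $e^{-\beta\Gamma_j}$, and it is never emptied. The time
$e^{\beta\kappa_d}$ needed to occupy the origin can be guessed as follows.
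Each new layer on a face of a large droplet is produced by a
$(d-1)$--dimensional copy of the model, so the face advances by one step in
time $e^{\beta\kappa_{d-1}}$. By time $e^{\beta\kappa}$, the origin can thus
be reached from distance $e^{\beta(\kappa-\kappa_{d-1})}$. A nucleus is
available within this range when $d(\kappa-\kappa_{d-1})+\kappa>\Gamma_d$,
and it needs a time $e^{\beta\Gamma_{d-1}}$ to start growing. This suggests
that
$$\kappa_d\,=\,\max\Big(\Gamma_{d-1},\frac{\Gamma_d+d\kappa_{d-1}}{d+1}\Big)\,.$$

The difficulty is to show that nothing faster happens. In \cite{CM2},
coalescence is controlled by dilating, bootstrapping and eroding the set of
the nuclei. The speed of a face is controlled by comparisons between a
non--nucleating process, its version with an occupied floor, a projected
process and a stack of independent sandwich processes. The initial growth
requires a further bootstrap argument.

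We use none of these constructions. We observe the original process inside
slabs having $j$ infinite directions and thickness two in the others. In a
droplet which has grown too fast in such a slab, we follow a chain backwards
in time, jumping from one thinner slab to the next. Every jump records a
clock ring of a prescribed type. By the pigeonhole principle, many
consecutive jumps occur within a short time, and by induction on $j$ these
jumps are short. The rings are then too close to each other.

Several ingredients are borrowed. Slices of thickness two go back to Cerf
and Cirillo \cite{CeCi} and are central in \cite{CM1,CM2}. Thickened
lattices also appear in \cite{BBM}, and an induction on the boundary
conditions is carried out in \cite{CM3}. Our minimal counterexample is the
doubling argument of Aizenman and Lebowitz \cite{AL}. That argument is
applied to the clusters of the dynamics in \cite{CM3}, and it is combined with
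a count of the nuclei in \cite{BGMRS}. Our chain is a coarse relative of the
chronological paths of \cite{KS}, but we never have to count chains. The
upper bound on the relaxation time is the face by face construction of
\cite{CM2}, written pathwise. The contribution of this paper is the
deterministic induction of section~\ref{key}.

\section{Main result}

Let $d\geq1$ and let $0\leq c(0)\leq\cdots\leq c(2d)\leq1$. The sites of
$\Z^d$ carry independent Poisson processes of rate one, and each arrival
carries an independent variable $U$, uniform on $[0,1]$. For a finite set
$\Lambda$, the process $(\sigma_{\Lambda,t})_{t\geq0}$ starts with all the
sites empty (state $0$). At an arrival at an empty site $x\in\Lambda$ having
$n$ occupied neighbours, $x$ becomes occupied (state $1$) if and only if
$U\leq c(n)$. Occupied sites stay occupied, and sites outside $\Lambda$ stay
empty. An induction over the arrivals shows that $\sigma_{\Lambda,t}$
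increases with $\Lambda$. The infinite volume process $\sigma_t$ is its limit
as $\Lambda\uparrow\Z^d$. Connectedness refers to nearest neighbours, and
diameters to the norm $|\cdot|_\infty$.

\medskip\noindent
{\bf Hypothesis on the rates.}
The rates depend on a parameter $\beta\to\infty$, and there are constants
$0\leq\Gamma_0\leq\cdots\leq\Gamma_d$ such that
$$c(d-j)\,=\,e^{-\beta\Gamma_j+o(\beta)}\,,\qquad 0\leq j\leq d\,.$$
The hypothesis of \cite{CM2} is the case $\Gamma_0=0$. We put
$\kappa_0=\Gamma_0$, $L_0=0$ and, for $1\leq j\leq d$,
$$\kappa_j\,=\,\max\Big(\Gamma_{j-1},\frac{\Gamma_j+j\kappa_{j-1}}{j+1}\Big)\,,
\qquad L_j\,=\,\frac{\Gamma_j-\kappa_j}{j}\,.$$
By induction $\kappa_j\leq\Gamma_j$, hence $L_j\geq0$. The definitions can be
rewritten as
\begin{equation}\label{rel}
jL_j+\kappa_j\,=\,\Gamma_j\quad(j\geq0)\,,\qquad
\kappa_j\,=\,\max(\Gamma_{j-1},\,\kappa_{j-1}+L_j)\quad(j\geq1)\,.
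\end{equation}
Throughout, $\kappa>0$ is fixed and $\tau_\beta=e^{\beta\kappa}$.
Theorems~\ref{iv} and~\ref{fv} are the main results of \cite{CM2}.

\begin{theorem}[{\bf Infinite volume}]\label{iv}
As $\beta\to\infty$, the probability $\P(\sigma_{\tau_\beta}(0)=1)$ tends to
$0$ if $\kappa<\kappa_d$, and to $1$ if $\kappa>\kappa_d$.
\end{theorem}

\noindent
{\bf Terminology.}
A probability $p_\beta$ is ES (exponentially small) if
$\limsup\beta^{-1}\ln p_\beta<0$. It is SES (super--exponentially small) if
$\beta^{-1}\ln p_\beta\to-\infty$. We fix $L>0$ and we denote by
$\Lambda_\beta$ a cube containing the origin, with $e^{\beta L+o(\beta)}$
sites on each side.

\begin{theorem}[{\bf Exponential volume}]\label{fv}\leavevmode

\noindent
$\bullet$ If $\kappa<\max(\Gamma_d-dL,\kappa_d)$, then
$\P(\sigma_{\Lambda_\beta,\tau_\beta}(0)=1)$ is ES.

\noindent
$\bullet$ If $\kappa>\max(\Gamma_d-dL,\kappa_d)$, then
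$\P(\exists\,x\in\Lambda_\beta\ \ \sigma_{\Lambda_\beta,\tau_\beta}(x)=0)$
is SES.
\end{theorem}

Theorem~\ref{iv} follows from theorem~\ref{fv} by the usual argument of
finite speed of propagation, which we include for completeness. Take
$L>\max(\kappa,L_d)$, $r=\lceil e^{\beta L}\rceil$ and
$\Lambda_\beta=\{-r,\dots,r\}^d$. Then $\max(\Gamma_d-dL,\kappa_d)=\kappa_d$,
so it is enough to show that
$\P(\sigma_{\tau_\beta}(0)\neq\sigma_{\Lambda_\beta,\tau_\beta}(0))\to0$.
On this event, there is a finite $\Lambda'\supset\Lambda_\beta$ such that
$t'(0)\leq\tau_\beta<t(0)$, where $t$ and $t'$ denote the occupation times
for the processes in $\Lambda_\beta$ and $\Lambda'$. If $x\in\Lambda_\beta$
and $t'(x)<t(x)$, then the arrival at time $t'(x)$ is accepted in $\Lambda'$
and refused in $\Lambda_\beta$, so $x$ has a neighbour $y$ with
$t'(y)<t'(x)\leq t(y)$. Iterating, we get a self--avoiding path of $r$ sites
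starting at the origin and carrying decreasing arrival times in
$[0,\tau_\beta]$. Such a path exists with probability at most
$(2d\tau_\beta)^r/r!\leq(2de\tau_\beta/r)^r$, which tends to $0$.

\medskip
As in \cite{CM2}, the first part of theorem~\ref{fv} rests on a bound on the
occupied clusters. The polynomial factor in our version is harmless.

\begin{theorem}\label{cl}
Let $\kappa<\kappa_d$. Outside an event of SES probability, all the occupied
clusters of $\sigma_{\Lambda_\beta,\tau_\beta}$ have diameter less than
$6\lceil\beta\rceil^2\lceil e^{\beta L_d}\rceil$.
\end{theorem}

\section{Graphical construction}

From now on we consider only the process in $\Lambda_\beta$, with $\beta$
large. Let $t(x)$ be the time at which $x$ becomes occupied. Almost surely,
these times are finite and distinct on $\Lambda_\beta$, and they are infinite
elsewhere. We say that $y$ is \emph{older} than $x$ if $t(y)<t(x)$.

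For $0\leq j\leq d$, a \emph{$j$--mark} is a pair $(x,s)$ such that $s$ is an
arrival time at $x$ whose uniform variable satisfies $U\leq c(d-j)$. Since
$c$ is non--decreasing, we have for $x\in\Lambda_\beta$:
\begin{itemize}
\item[(M1)] If $x$ has at most $d-j$ older neighbours, then $(x,t(x))$ is a
$j$--mark.
\item[(M2)] If $(x,s)$ is a $j$--mark and $x$ has at least $d-j$ neighbours
occupied before time $s$, then $t(x)\leq s$.
\end{itemize}
A \emph{box} is a product of $d$ integer intervals. A \emph{block} is a set
$B\times I$, where $B\subset\Lambda_\beta$ is a box and
$I\subset[0,\tau_\beta]$ is an interval. Its \emph{volume} is $|B|\,|I|$, the
cardinality of $B$ times the length of $I$. We set $K=\lceil\beta\rceil$.

\begin{lemma}\label{marks}
For $\varepsilon>0$, let $\cG(\varepsilon)$ be the event that, for all
$0\leq j\leq d$,
\begin{itemize}
\item[(a)] every block of volume at most $e^{\beta(\Gamma_j-\varepsilon)}$
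contains fewer than $K$ $j$--marks;
\item[(b)] every block of volume at least $e^{\beta(\Gamma_j+\varepsilon)}$
contains a $j$--mark.
\end{itemize}
The probability that $\cG(\varepsilon)$ fails is SES.
\end{lemma}

\begin{proof}
Given $j$ and $B$, let $u=e^{\beta(\Gamma_j-\varepsilon)}/|B|$ and
$v=e^{\beta(\Gamma_j+\varepsilon)}/(2|B|)$. If (a) fails for $B\times I$,
then $B\times[ku,(k+2)u]$ contains at least $K$ $j$--marks for some integer
$0\leq k\leq\tau_\beta/u$. If (b) fails for $B\times I$, then
$B\times(kv,(k+1)v)$ contains no $j$--mark for some integer
$0\leq k\leq\tau_\beta/v$. The numbers of $j$--marks in these two sets are
Poisson variables, with means $\mu=e^{-\varepsilon\beta+o(\beta)}$ and
$\nu=e^{\varepsilon\beta+o(\beta)}$ which do not depend on $B$ or $k$. The
two events thus have probabilities at most $\mu^K$ and $e^{-\nu}$, which are
SES. There are only $e^{O(\beta)}$ choices for $(j,B,k)$.
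\end{proof}

\section{Slabs and droplets}

A \emph{$j$--slab} is a product $S$ of $d$ factors, of which $j$ are equal to
$\Z$ and the others are of the form $\{2m,2m+1\}$. The first ones give the
\emph{free directions} of $S$. Every site of $S$ has exactly $d-j$ neighbours
outside $S$.

A site of $S\cap\Lambda_\beta$ is a \emph{seed of $S$} if it has no older
neighbour in $S$. For $x\in S\cap\Lambda_\beta$, the \emph{droplet} $D_S(x)$
is the connected component of $x$ in $\{y\in S:t(y)\leq t(x)\}$. Its
\emph{age} is $t(x)-\min\{t(y):y\in D_S(x)\}$. The first fact below follows
from (M1), and the second from the definitions.
\begin{itemize}
\item[(D1)] If $y$ is a seed of a $j$--slab, then $(y,t(y))$ is a $j$--mark.
\item[(D2)] If $y\in D_S(x)$, then $D_S(x)$ contains the older neighbours of
$y$ in $S$, and it contains $D_{S'}(y)$ for every slab $S'$ with
$y\in S'\subset S$. In particular, the oldest site of $D_S(x)$ is a seed
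of $S$.
\end{itemize}

\section{Proof of theorem \ref{cl}}\label{key}

Let $\delta=\kappa_d-\kappa>0$. For $0\leq j\leq d$, we define
$$T_j=e^{\beta(\kappa_j-\delta)}\,,\qquad
n_j=\begin{cases}
1&\text{if $j=0$ or $\kappa_j=\Gamma_{j-1}$}\,,\\
\lceil e^{\beta L_j}\rceil&\text{otherwise}\,,
\end{cases}
\qquad \ell_j=6K^2n_j\,.$$
The first relation in \eqref{rel} gives
\begin{equation}\label{vol}
(\ell_j)^j\,T_j\,\leq\,e^{\beta(\Gamma_j-\delta)+o(\beta)}\,.
\end{equation}
All the terms $o(\beta)$ in this section are deterministic.

\begin{proposition}\label{conf}
For $\beta$ large, the following holds on $\cG(\delta/2)$ for all
$0\leq j\leq d$. If $S$ is a $j$--slab, then every droplet $D_S(x)$ with
$t(x)\leq\tau_\beta$ and age at most $T_j$ has diameter less than $\ell_j$.
\end{proposition}

The lattice $\Z^d$ is a $d$--slab, and the occupied clusters at time
$\tau_\beta$ are droplets of $\Z^d$ of age at most $\tau_\beta=T_d$. Hence
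theorem~\ref{cl} follows from lemma~\ref{marks} and the case $j=d$.

\begin{proof}
We use induction on $j$. A $0$--slab has diameter $1<\ell_0$. Let $j\geq1$,
assume the statement for $j-1$, and suppose that it fails for $j$. Let
$D=D_S(x)$ be a counterexample with as few sites as possible.

\medskip\noindent
{\bf The droplet has few seeds.}
Each connected component of $D\setminus\{x\}$ is the droplet in $S$ of its
youngest site, and its age is at most that of $D$. By minimality, its
diameter is less than $\ell_j$. As it contains a neighbour of $x$, all the
sites of $D$ are within distance $\ell_j$ of $x$. The smallest box $B_D$
containing $D$ therefore satisfies
\begin{equation}\label{bd}
|B_D|\,\leq\,2^d(2\ell_j+1)^j\,.
\end{equation}
By \eqref{vol}, the points $(y,t(y))$, $y\in D$, lie in a block of volume at
most $e^{\beta(\Gamma_j-\delta)+o(\beta)}$. By (D1) and (a), $D$ contains
fewer than $K$ seeds of $S$.

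\medskip\noindent
{\bf A backward chain.}
The diameter of $D$ is at least $\ell_j>1$, so it is attained in a free
direction of $S$, say the first one. We cut $S$ into the $(j-1)$--slabs
$$S_m\,=\,\big\{\,z\in S:z_1\in\{2m,2m+1\}\,\big\}\,,\qquad m\in\Z\,.$$
Let $N=Kn_j$. Being connected, $D$ meets more than $\ell_j/2=3KN$ of these
slabs. Since $K(2N+1)\leq3KN$, we can choose $m_0$ and $y_0\in D\cap S_{m_0}$
such that
\begin{equation}\label{far}
D\cap S_m\text{ contains no seed of $S$ whenever }|m-m_0|\leq N\,.
\end{equation}
Let $0\leq i<N$ and suppose that we have built $y_i\in D\cap S_{m_i}$, with
$|m_i-m_0|\leq i$. Let $x_i$ be the oldest site of $D_{S_{m_i}}(y_i)$. By
(D2), $x_i$ belongs to $D$ and is a seed of $S_{m_i}$. By \eqref{far}, it is
not a seed of $S$. So it has an older neighbour $y_{i+1}$ in $S$, which lies
in $D\cap S_{m_{i+1}}$ with $m_{i+1}=m_i\pm1$. In this way we obtain
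$$t(y_0)\geq t(x_0)>t(y_1)\geq t(x_1)>\cdots\geq t(x_{N-1})>t(y_N)\,,$$
and $t(y_0)-t(y_N)\leq T_j$. We split the $N$ steps into $n_j$ groups of $K$
consecutive steps. By the pigeonhole principle, there is an index $a$ such
that
$$I=[\,t(y_{a+K}),t(y_a)\,]\qquad\text{satisfies}\qquad|I|\leq T_j/n_j\,.$$

\medskip\noindent
{\bf Too many marks.}
Let $B$ be the smallest box containing the $K$ distinct sites
$x_a,\dots,x_{a+K-1}$. These sites are seeds of $(j-1)$--slabs, so by (D1)
the block $B\times I$ contains at least $K$ $(j-1)$--marks. This contradicts
(a) for $\beta$ large, provided that
\begin{equation}\label{goal}
|B|\,|I|\,\leq\,e^{\beta(\Gamma_{j-1}-\delta)+o(\beta)}\,.
\end{equation}
We check \eqref{goal} in the two cases given by \eqref{rel}.

\smallskip\noindent
$\bullet$ First case: $\kappa_j=\Gamma_{j-1}$. Here $n_j=1$, so \eqref{bd}
gives $|B|\leq|B_D|\leq e^{o(\beta)}$, while
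$|I|\leq T_j=e^{\beta(\Gamma_{j-1}-\delta)}$.

\smallskip\noindent
$\bullet$ Second case: $\kappa_j=\kappa_{j-1}+L_j>\Gamma_{j-1}$. Here
$|I|\leq T_j/n_j\leq T_{j-1}$. For $a\leq i<a+K$, the droplet
$D_{S_{m_i}}(y_i)$ has age $t(y_i)-t(x_i)\leq|I|$, so the induction
hypothesis gives $|x_i-y_i|_\infty<\ell_{j-1}$. Consecutive sites among
$x_a,\dots,x_{a+K-1}$ are thus within distance $\ell_{j-1}$ of each other,
and they lie in adjacent slabs $S_m$. Hence the sides of $B$ have at most
$2K$ sites in the first direction, at most $K\ell_{j-1}$ sites in the other
$j-1$ free directions of $S$, and at most $2$ sites in the remaining
directions. Therefore
$$|B|\,|I|\,\leq\,2^dK^j\,(\ell_{j-1})^{j-1}\,T_{j-1}\,,$$
and \eqref{goal} follows from \eqref{vol} applied to $j-1$.
\end{proof}

\section{Proof of the lower bound of theorem \ref{fv}}

We prove the first part of the theorem. Suppose that the origin is occupied
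at time $\tau_\beta$, and let $z$ be the oldest site of its cluster. Then $z$
has no older neighbour, so there is a $d$--mark at $z$ by time $\tau_\beta$.

\smallskip\noindent
$\bullet$ First case: $\kappa<\Gamma_d-dL$. The probability that
$\Lambda_\beta\times[0,\tau_\beta]$ contains a $d$--mark is at most
$|\Lambda_\beta|\,\tau_\beta\,c(0)=e^{\beta(dL+\kappa-\Gamma_d)+o(\beta)}$,
which is ES.

\smallskip\noindent
$\bullet$ Second case: $\kappa<\kappa_d$. By theorem~\ref{cl}, outside an
event of SES probability, $|z|_\infty\leq e^{\beta L_d+o(\beta)}$. The
probability of a $d$--mark within this distance of the origin by time
$\tau_\beta$ is at most
$$e^{\beta(dL_d+\kappa-\Gamma_d)+o(\beta)}\,=\,
e^{\beta(\kappa-\kappa_d)+o(\beta)}\,,$$
which is ES.\qed

\section{Proof of the upper bound of theorem \ref{fv}}

A \emph{$j$--cube of side $n$} is a box $Q\subset\Lambda_\beta$ having $j$
sides of $n$ sites and $d-j$ sides of one site. We call it \emph{supported}
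at time $s$ if each of its sites has at least $d-j$ neighbours outside $Q$
which are occupied at time $s$. Let $\varepsilon>0$ and set
$$A_j\,=\,\beta^{2j}e^{\beta\varepsilon}\,,\qquad
\theta_j(n)\,=\,\max\big(e^{\beta\Gamma_j}n^{-j},\,e^{\beta\kappa_j}\big)\,.$$

\begin{proposition}\label{fill}
For $\beta$ large, the following holds on $\cG(\varepsilon)$ for all
$0\leq j\leq d$. A $j$--cube $Q$ of side $n$ which is supported at time $s$
is fully occupied at time $s+A_j\theta_j(n)$, provided that this time is at
most $\tau_\beta$.
\end{proposition}

The cube $\Lambda_\beta$ is a $d$--cube supported at time $0$. On
$\cG(\varepsilon)$, it is therefore fully occupied by time
$$\exp\big(\beta\max(\Gamma_d-dL,\kappa_d)+\beta\varepsilon+o(\beta)\big)\,,$$
as soon as $\varepsilon<\kappa-\max(\Gamma_d-dL,\kappa_d)$ and $\beta$ is
large. Together with lemma~\ref{marks}, this proves the second part of
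theorem~\ref{fv}.

\begin{proof}
By (b) and (M2), some site of $Q$ is occupied at time
$s+e^{\beta(\Gamma_j+\varepsilon)}n^{-j}$. This settles the case $j=0$. Let
$j\geq1$ and assume the statement for $j-1$.

Let $m=\lceil e^{\beta L_j}\rceil$. If $n>m$, then $Q$ is a union of
$j$--cubes of side $m$, all supported at time $s$, and
$\theta_j(m)=\theta_j(n)=e^{\beta\kappa_j}$. So we may suppose that
$n\leq m$. For $1\leq i<n$, we then have $i\leq e^{\beta L_j}$ and
\begin{equation}\label{step}
\theta_{j-1}(i)\,\leq\,e^{\beta\kappa_j}/i\,.
\end{equation}
Indeed, \eqref{rel} gives $e^{\beta\kappa_{j-1}}\leq e^{\beta\kappa_j}/i$.
This is enough for $j=1$, because $\Gamma_0=\kappa_0$. For $j\geq2$, it also
gives $e^{\beta\Gamma_{j-1}}i^{-(j-1)}\leq e^{\beta\kappa_j}/i$.

An occupied $j$--cube of side $i<n$ in $Q$ can be enlarged into one of side
$i+1$ by adding $j$ layers inside $Q$, one after the other. Each layer is a
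union of $(j-1)$--cubes of side $i$. Once the previous layers are full, these
cubes are supported, since their sites have $d-j$ occupied neighbours outside
$Q$ and one more in the box already filled. By the induction hypothesis and
\eqref{step}, each layer is filled within a further time
$A_{j-1}e^{\beta\kappa_j}/i$. Starting from the occupied site found above, we
fill $Q$ in a total time at most
$$e^{\beta(\Gamma_j+\varepsilon)}n^{-j}
+jA_{j-1}e^{\beta\kappa_j}\sum_{1\leq i<n}\frac1i
\,\leq\,\big(e^{\beta\varepsilon}+j(1+\beta L_j)A_{j-1}\big)\,\theta_j(n)\,.$$
For $\beta$ large this is at most $A_j\theta_j(n)$. In particular, all the
time intervals that we have used are included in $[0,\tau_\beta]$.
\end{proof}

\begin{thebibliography}{BGMRS}

\bibitem[AL]{AL}
M.~Aizenman and J.~L. Lebowitz.
Metastability effects in bootstrap percolation.
{\em J. Phys. A}, 21:3801--3813, 1988.

\bibitem[BBM]{BBM}
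J.~Balogh, B.~Bollob\'as and R.~Morris.
Bootstrap percolation in three dimensions.
{\em Ann. Probab.}, 37:1329--1380, 2009.

\bibitem[BGMRS]{BGMRS}
B.~Bollob\'as, S.~Griffiths, R.~Morris, L.~T. Rolla and P.~Smith.
Nucleation and growth in two dimensions.
arXiv:1508.06267.

\bibitem[CC]{CeCi}
R.~Cerf and E.~N.~M. Cirillo.
Finite size scaling in three--dimensional bootstrap percolation.
{\em Ann. Probab.}, 27:1837--1850, 1999.

\bibitem[CM1]{CM1}
R.~Cerf and F.~Manzo.
The threshold regime of finite volume bootstrap percolation.
{\em Stochastic Process. Appl.}, 101:69--82, 2002.

\bibitem[CM2]{CM2}
R.~Cerf and F.~Manzo.
A $d$--dimensional nucleation and growth model.
{\em Probab. Theory Related Fields}, 155:427--449, 2013. arXiv:1001.3990.

\bibitem[CM3]{CM3}
R.~Cerf and F.~Manzo.
Nucleation and growth for the Ising model in $d$ dimensions at very low
temperatures.
{\em Ann. Probab.}, 41:3697--3785, 2013.

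\bibitem[DS1]{DS1}
P.~Dehghanpour and R.~H. Schonmann.
A nucleation--and--growth model.
{\em Probab. Theory Related Fields}, 107:123--135, 1997.

\bibitem[DS2]{DS2}
P.~Dehghanpour and R.~H. Schonmann.
Metropolis dynamics relaxation via nucleation and growth.
{\em Comm. Math. Phys.}, 188:89--119, 1997.

\bibitem[KS]{KS}
H.~Kesten and R.~H. Schonmann.
On some growth models with a small parameter.
{\em Probab. Theory Related Fields}, 101:435--468, 1995.

\end{thebibliography}

\end{document}
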